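\documentclass[a4paper,twoside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\bb}{\mathbb}
\newcommand{\op}{\operatorname}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\mathfrak{H}}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{coralpha}[theoremalpha]{Corollary}
\newtheorem{question}{Question}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Lem}[Teo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}

\begin{document}
\title[Curves of small genus and gonality on abelian varieties]{Curves of small genus and gonality on abelian varieties and a question of Chen and Martin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every complex abelian variety of dimension $g\geq 2$ is a quotient of the Jacobian of a curve of genus $1+g!/2$. So the minimal genus is $O(g!)$, which answers a question of Chen and Martin. We then show that the covering gonality is at most $2(g-1)!$ and that, in the principally polarized case, the degree of irrationality is at most $2\cdot g!$.
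\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $A$ be a complex abelian variety of dimension $g\geq 2$. It is a quotient of a Jacobian, and it is a classical problem to decide how small that Jacobian can be. Bardelli, Ciliberto and Verra studied the problem in low dimension in \cite{BCV95}. Pirola \cite{Pir95} proved that every curve on a very general $A$ of dimension $g\geq 4$ has geometric genus greater than $g(g-1)/2$, and Tsimerman \cite{Tsi23} obtained a linear lower bound over $\overline{\bb Q}$. Voisin \cite{Voi18} showed that the gonality of curves on a very general $A$ tends to infinity with $g$, and Martin \cite{Mar20} made this bound linear. Recently Engel and Schreieder \cite{ES26} proved that, in the principally polarized case, the degree of such curves grows at least exponentially.

This paper is about upper bounds. We consider three invariants:
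\begin{itemize}
\item[-] the \emph{minimal genus} $\gamma(A)$, i.e. the least genus of a smooth connected projective curve whose Jacobian surjects onto $A$. If $A$ is simple, this is the least geometric genus of a curve in $A$;
\item[-] the \emph{covering gonality} $\op{gon}(A)$, i.e. the least gonality of a smooth connected projective curve with a non-constant map to $A$. The translates of such a curve cover $A$;
\item[-] the \emph{degree of irrationality} $\op{irr}(A)$, i.e. the least degree of a dominant rational map $A\dashrightarrow\bb P^g$.
\end{itemize}

Let $(A,\Theta)$ be a general principally polarized abelian variety (p.p.a.v. in short). The intersection of $g-1$ general translates of $\Theta$, the Gauss map of $\Theta$ and the linear system $|2\Theta|$ give, respectively,
\begin{equation}\label{classical}
\gamma(A)\leq 1+\frac{(g-1)\,g!}{2},\qquad \op{gon}(A)\leq g!,\qquad \op{irr}(A)\leq 2^g\,g!.
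\end{equation}
We know of no earlier bounds with a smaller order of growth. In their survey \cite{CM25}, Chen and Martin ask the following.

\begin{question}\label{q1}
Does the minimal genus of a curve on a very general abelian variety of dimension $g$ grow slower than $C\cdot g!$ for some positive constant $C$?
\end{question}

\begin{question}\label{q2}
What can be said about the growth of the degree of irrationality of a very general abelian variety of dimension $g$?
\end{question}

Our main result gives a positive answer to Question \ref{q1}, for any $C>1/2$ and with no generality assumption.

\begin{theoremalpha}\label{genus}
Every complex abelian variety $A$ of dimension $g\geq 2$ is a quotient of the Jacobian of a smooth connected projective curve of genus $1+g!/2$. In particular,
$$
\gamma(A)\leq 1+\frac{g!}{2}.
$$
\end{theoremalpha}

By specialization we obtain a statement over other fields.

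\begin{coralpha}\label{fields}
Theorem \ref{genus} holds over every algebraically closed field of characteristic zero. Over an algebraically closed field of positive characteristic, every abelian variety of dimension $g\geq 2$ is a quotient of a product of Jacobians of total dimension at most $1+g!/2$.
\end{coralpha}

For the gonality, the same method gives a bound which is $o(g!)$.

\begin{theoremalpha}\label{gonality}
Every complex abelian variety $A$ of dimension $g\geq 2$ satisfies
$$
\op{gon}(A)\leq 2\,(g-1)!.
$$
\end{theoremalpha}

Concerning Question \ref{q2}, Colombo, Martin, Naranjo and Pirola \cite{CMNP22} proved that $\op{irr}(A)\geq (3g+1)/2$ for a very general $A$ of dimension $g\geq 3$. Upper bounds for Jacobians and Prym varieties are due to Moretti and Rojas \cite{MR26}. For an arbitrary p.p.a.v. we replace the factor $2^g$ in (\ref{classical}) by $2$.

\begin{theoremalpha}\label{irr}
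Every complex p.p.a.v. $A$ of dimension $g\geq 2$ satisfies
$$
\op{irr}(A)\leq 2\cdot g!.
$$
\end{theoremalpha}

These theorems do not determine the growth of any of the three invariants. In particular, if Question \ref{q1} is read in the stronger sense of asking whether $\gamma(A)=o(g!)$, then we do not settle it. We do show that $1+g!/2$ is the least arithmetic genus in a natural class of curves containing all complete intersections (Proposition \ref{optimal}).

Here is the idea of the proofs. The invariants $\gamma$ and $\op{gon}$ depend only on the isogeny class of $A$, so we may divide by a finite group of translations. Let $H$ be a cyclic subgroup of order $g-1$. Then
$$
C=\bigcap_{h\in H}(\Theta+h)
$$
is cut out by $g-1$ theta divisors, as in (\ref{classical}), but now $H$ acts freely on it. Passing to $C/H$ divides the Euler characteristic by $g-1$. The translates are not general, so Bertini's theorem does not apply, and the work lies in showing that $C$ is a smooth curve. We prove this near a product of elliptic curves, using the heat equation. This suffices because isogeny classes are dense in Siegel space. For Theorem \ref{gonality}, we replace $\Theta$ by a divisor moving in a pencil and take $H$ of order $g$. For Theorem \ref{irr}, we combine such a pencil with the Gauss maps of its members.

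The closest earlier work that we know is by Debarre, Hulek and Spandaw \cite{DHS94}. Up to isogeny, the intersections above are the base loci of polarizations of type $(1,\ldots,1,n)$, and the idea of controlling these base loci on a product of elliptic curves comes from their paper.

Section \ref{prelim} collects the facts we need on theta functions and isogenies. Section \ref{translates} studies the translates of a theta divisor along a cyclic subgroup. Section \ref{curves} contains the proofs of Theorem \ref{genus}, Corollary \ref{fields} and Theorem \ref{gonality}, and Section \ref{degirr} that of Theorem \ref{irr}.

Throughout, $g\geq 2$. Except in Corollary \ref{fields}, the ground field is $\bb C$. Open subsets of Siegel space are taken in the Euclidean topology.

\section{Theta functions and isogenies.}\label{prelim}

In this section we fix the notation and recall some standard facts. For details, see \cite{BL04} and \cite[Ch. II]{Mum83}.

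Let $\HH_g$ be the Siegel upper half space. For $\tau\in\HH_g$, we set
$$
\Lambda_\tau=\bb Z^g+\tau\bb Z^g,\qquad A_\tau=\bb C^g/\Lambda_\tau .
$$
The $A_\tau$ are the fibers of a proper holomorphic submersion $\mathscr X\to\HH_g$. We write $\one=(1,\ldots,1)^T$.

\begin{Def}
For $\alpha\in\bb Q^g$, let
$$
\vartheta_\alpha(z,\tau)=\sum_{m\in\bb Z^g+\alpha}\exp\Big(\pi i\,m^T\tau m+2\pi i\,m^T\big(z+\tfrac12\one\big)\Big).
$$
We put $\vartheta=\vartheta_{\one/2}$ and $\eta=\vartheta_0$. We denote by $\Theta_\tau$ and $\Xi_\tau$ the divisors on $A_\tau$ defined by $\vartheta$ and $\eta$, respectively.
\end{Def}

For $u,v\in\bb Z^g$ we have
\begin{equation}\label{auto}
\vartheta_\alpha(z+u+\tau v,\tau)=\exp\big(2\pi i\,\alpha^Tu-\pi i\,\one^Tv-\pi i\,v^T\tau v-2\pi i\,v^Tz\big)\,\vartheta_\alpha(z,\tau).
\end{equation}
Both $\Theta_\tau$ and $\Xi_\tau$ are translates of the Riemann theta divisor. They are ample, and their common cohomology class $\theta$ satisfies $\theta^g=g!$.

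We will work near the point $\tau_0=iI_g$. There $A_{\tau_0}=E^g$ with $E=\bb C/(\bb Z+i\bb Z)$, and
\begin{equation}\label{product}
\vartheta(z,\tau_0)=\prod_{k=1}^g\vartheta_E(z_k),\qquad \eta(z,\tau_0)=\prod_{k=1}^g\eta_E(z_k).
\end{equation}
Here $\vartheta_E$ and $\eta_E$ are Jacobi theta functions, whose divisors on $E$ are the reduced points $0$ and $i/2$, respectively.

For small $t\in\bb C$, let $\tau_t\in\HH_g$ be the matrix with diagonal entries $i$ and all other entries $t$. Differentiating the series term by term gives the heat equation
\begin{equation}\label{heat}
\frac{\partial}{\partial t}\vartheta(z,\tau_t)=\frac{1}{2\pi i}\sum_{p<q}\frac{\partial^2\vartheta}{\partial z_p\partial z_q}(z,\tau_t).
\end{equation}

The following well-known lemma lets us move any abelian variety into a prescribed open set.

\begin{Lem}\label{dense}
Let $V\subset\HH_g$ be a non-empty open subset. Every complex abelian variety of dimension $g$ is isogenous to $A_\tau$ for some $\tau\in V$.
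\end{Lem}
\begin{proof}
The given abelian variety is isogenous to a p.p.a.v., hence to some $A_\sigma$. For $M\in\op{Sp}_{2g}(\bb Q)$, the variety $A_{M\sigma}$ is isogenous to $A_\sigma$. The group $\op{Sp}_{2g}(\bb R)$ is generated by the matrices
$\bigl(\begin{smallmatrix}I&S\\0&I\end{smallmatrix}\bigr)$ and $\bigl(\begin{smallmatrix}I&0\\S&I\end{smallmatrix}\bigr)$ with $S$ symmetric, so $\op{Sp}_{2g}(\bb Q)$ is dense in it. Since $\op{Sp}_{2g}(\bb R)$ acts transitively on $\HH_g$, the orbit $\op{Sp}_{2g}(\bb Q)\sigma$ meets $V$.
\end{proof}

\section{Translates of the theta divisor along a cyclic subgroup.}\label{translates}

For $n\geq 1$, the vector $\one/n$ generates a subgroup $H_n\subset A_\tau$ of order $n$. Consider the scheme-theoretic intersection
$$
Y_n(\tau)=\bigcap_{h\in H_n}(\Theta_\tau+h).
$$
It is stable under $H_n$, and on $\bb C^g$ it is defined by the functions
$$
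f_j(z,\tau)=\vartheta\big(z-\tfrac jn\one,\tau\big),\qquad j=0,\ldots,n-1 .
$$
We need the cases $n=g-1$ and $n=g$.

\begin{Teo}\label{open}
There is a non-empty open subset $V\subset\HH_g$ such that, for all $\tau\in V$:
\begin{enumerate}[(i)]
\item $Y_{g-1}(\tau)$ is a smooth connected curve;
\item $Y_g(\tau)$ is disjoint from $\Xi_\tau$.
\end{enumerate}
\end{Teo}

We begin with the fiber over $\tau_0$. For $c=(c_1,\ldots,c_g)\in E^g$, put
$$
I_j(c)=\{k\,:\,c_k=j/n\text{ in }E\},\qquad j=0,\ldots,n-1 .
$$
These are pairwise disjoint subsets of $\{1,\ldots,g\}$. By (\ref{product}), near a lift of $c$ to $\bb C^g$ we have
\begin{equation}\label{local}
f_j(z,\tau_0)=(\text{unit})\cdot\prod_{k\in I_j(c)}(z_k-c_k).
\end{equation}
In particular, $c$ lies in $Y_n(\tau_0)$ if and only if all the $I_j(c)$ are non-empty.

\begin{Lem}\label{disjoint}
There is an open neighborhood $U$ of $\tau_0$ such that $Y_g(\tau)\cap\Xi_\tau=\emptyset$ for all $\tau\in U$.
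\end{Lem}
\begin{proof}
Take $n=g$ and $c\in Y_g(\tau_0)$. The $g$ disjoint non-empty sets $I_j(c)$ exhaust $\{1,\ldots,g\}$, so each $c_k$ is a multiple of $1/g$. Hence no $c_k$ equals $i/2$, and $c\notin\Xi_{\tau_0}$ by (\ref{product}).

The sets $Y_g(\tau)\cap\Xi_\tau$ are the fibers of a closed subset of $\mathscr X$. Its image in $\HH_g$ is closed by properness, and does not contain $\tau_0$. We take $U$ to be the complement of this image.
\end{proof}

The curve $Y_{g-1}(\tau_0)$ is nodal. The next lemma shows that the deformation $\tau_t$ smooths all of its nodes.

\begin{Lem}\label{smooth}
Let $n=g-1$. For all sufficiently small $t\neq0$, the differentials $d_zf_0,\ldots,d_zf_{g-2}$ are linearly independent at every point of $Y_{g-1}(\tau_t)$.
\end{Lem}
\begin{proof}
We regard the $f_j$ as functions of $(z,t)$. Fix $c\in Y_{g-1}(\tau_0)$. By properness, it is enough to find a neighborhood of $(c,0)$ in which the differentials are independent at all common zeros of the $f_j$ with $t\neq0$. Since the $I_j(c)$ are $g-1$ disjoint non-empty subsets of $\{1,\ldots,g\}$, there are two cases.

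Suppose that each $I_j(c)$ has one element. By (\ref{local}), at $(c,0)$ the $d_zf_j$ are non-zero multiples of distinct forms $dz_k$. So they are independent near $(c,0)$.

Otherwise, there is one index $s$ for which $I_s(c)=\{k,l\}$ has two elements, and the other $I_j(c)$ are singletons which partition the remaining $g-2$ indices. Put $x=z_k-c_k$ and $y=z_l-c_l$. By (\ref{local}), the $g+1$ functions
$$
f_j\ \ (j\neq s),\qquad x,\qquad y,\qquad t
$$
are local coordinates at $(c,0)$. Moreover,
$$
f_s=u\,xy+v\,t
$$
for holomorphic functions $u,v$ with $u(c,0)\neq0$ and $v(c,0)=\frac{\partial f_s}{\partial t}(c,0)$.

We compute the last value using (\ref{heat}). At $t=0$, the function $f_s$ is a product of $g$ functions of one variable. Exactly the $k$-th and the $l$-th factors vanish at $c$, both to order one. So only the term $\{p,q\}=\{k,l\}$ of (\ref{heat}) contributes, and
$$
v(c,0)=\frac{1}{2\pi i}\,\frac{\partial^2f_s}{\partial z_k\partial z_l}(c,0)=\frac{u(c,0)}{2\pi i}\neq0 .
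$$
We can therefore replace the coordinate $x$ by $x'=-ux/v$, and then $f_s=v\,(t-x'y)$. At a common zero of the $f_j$ with $t\neq0$, we have $x'y=t\neq0$ and
$$
d_zf_s=-v\,(x'\,d_zy+y\,d_zx').
$$
This form is independent of the $d_zf_j$ with $j\neq s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
Choose $t\neq0$ so small that $\tau_t\in U$ and Lemma \ref{smooth} applies. For $n=g-1$, the points of $\mathscr X$ where the $f_j$ vanish and the $d_zf_j$ are dependent form a closed subset. Its image in $\HH_g$ is closed and does not contain $\tau_t$. Let $V$ be the complement of this image in $U$. For $\tau\in V$, property (ii) holds and $C=Y_{g-1}(\tau)$ is smooth of pure dimension one.

It remains to show that $C$ is connected. It is non-empty, being an intersection of $g-1$ ample divisors. Its ideal sheaf has a Koszul resolution
$$
0\longrightarrow K_{g-1}\longrightarrow\cdots\longrightarrow K_1\longrightarrow\mathcal I_C\longrightarrow0,
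$$
where each $K_p$ is a direct sum of duals of ample line bundles. By Kodaira vanishing, $H^p(A_\tau,K_p)=0$ for $1\leq p\leq g-1$. Hence $H^1(A_\tau,\mathcal I_C)=0$, and so $H^0(C,\oo_C)=\bb C$.
\end{proof}

\section{Curves of small genus and of small gonality.}\label{curves}

In this section, $V$ is the open set of Theorem \ref{open}. We start with the genus.

\begin{proof}[Proof of Theorem \ref{genus}]
By Lemma \ref{dense}, $A$ is isogenous to $A_\tau$ for some $\tau\in V$. Put $C=Y_{g-1}(\tau)$ and $H=H_{g-1}$. The curve $C$ is a smooth connected complete intersection of $g-1$ divisors of class $\theta$. By adjunction,
$$
\deg K_C=(g-1)\,\theta^g=(g-1)\,g!.
$$
The group $H$ acts on $C$ by translations, hence freely. So $\overline C=C/H$ is a smooth connected curve in $A_\tau/H$, and
$$
\deg K_{\overline C}=\frac{\deg K_C}{g-1}=g!.
$$
Thus $\overline C$ has genus $1+g!/2$.

We claim that $J(C)\to A_\tau$ is surjective. Otherwise $C$ is contracted by a surjection from $A_\tau$ to a non-zero abelian variety. The pull-back of an effective ample divisor on that variety is a non-zero effective divisor $N$ with $N\cdot\theta^{g-1}=N\cdot C=0$. This is impossible, because $\theta$ is ample.

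The surjection $J(C)\to A_\tau\to A_\tau/H$ factors through $J(\overline C)$. Composing with an isogeny $A_\tau/H\to A$, we obtain a surjection $J(\overline C)\to A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fields}]
Let $A$ be an abelian variety of dimension $g$ over an algebraically closed field $k$.

Suppose that $k$ has characteristic zero. Then $A$ descends to the algebraic closure $k_0\subset k$ of a finitely generated field, which we embed in $\bb C$. The curve and the surjection of Theorem \ref{genus} spread out over a finitely generated $k_0$-subalgebra of $\bb C$. We specialize them at a general closed point and extend scalars to $k$.

Suppose that $k$ has positive characteristic. After an isogeny, we may assume that $A$ is principally polarized. Then $A$ lifts to an abelian scheme $\mathcal A$ over the Witt ring $W(k)$ (see \cite{Oor71}). By the first part, over a finite extension $K$ of the fraction field there are a curve $C$ of genus $1+g!/2$ and homomorphisms
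$$
\mathcal A_K\longrightarrow J(C)\longrightarrow\mathcal A_K
$$
whose composition is multiplication by a positive integer. Enlarging $K$, we may assume that $C$ has stable reduction $C_0$.

Both homomorphisms extend to the N\'eron models. The identity component of the special fiber of the N\'eron model of $J(C)$ is $\op{Pic}^0(C_0)$. This is an extension, by a torus, of the product of the Jacobians of the normalized components of $C_0$ \cite[\S\S9.2, 9.7]{BLR90}. Multiplication by a positive integer is surjective on $A$, so $\op{Pic}^0(C_0)\to A$ is surjective. It is trivial on the torus, and the assertion follows.
\end{proof}

We now turn to the gonality. The two theta functions of Section \ref{prelim} span a pencil on a double cover of $A_\tau$, and we use it to move the finite set $Y_g(\tau)$.

\begin{proof}[Proof of Theorem \ref{gonality}]
As before, $A$ is isogenous to $A_\tau$ with $\tau\in V$. Let
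$$
\Lambda'=\{u+\tau v\,:\,u,v\in\bb Z^g,\ \one^Tu\text{ is even}\},\qquad A'=\bb C^g/\Lambda',
$$
and let $\pi:A'\to A_\tau$ be the natural isogeny of degree two. By (\ref{auto}), $\vartheta$ and $\eta$ have the same factor of automorphy on $\Lambda'$. So they are sections of one ample line bundle $L$ on $A'$, and $L^g=2\cdot g!$. They are linearly independent, since they transform differently under $\bb Z^g$. For $\lambda=(\lambda_0:\lambda_1)\in\bb P^1$, let $D_\lambda\in|L|$ be the divisor of $\lambda_0\vartheta+\lambda_1\eta$.

Put $a=\one/g$ if $g$ is even, and $a=2\cdot\one/g$ if $g$ is odd. In both cases $ga\in\Lambda'$, and the image of $a$ in $A_\tau$ generates $H_g$. So $a$ generates a subgroup $H'\subset A'$ of order $g$, which $\pi$ maps isomorphically onto $H_g$. Consider the closed subset
$$
Z=\big\{(z,\lambda)\in A'\times\bb P^1\,:\,z\in D_\lambda+h\text{ for all }h\in H'\big\},
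$$
with fibers $Z_\lambda\subset A'$. It is stable under $H'$. It is locally defined by $g$ equations in a smooth variety of dimension $g+1$, so all its components have positive dimension.

Let $o=(1:0)$. The fiber $Z_o=\pi^{-1}(Y_g(\tau))$ is non-empty, being an intersection of $g$ ample divisors. By Theorem \ref{open}(ii), it does not meet the ample divisor $\pi^{-1}(\Xi_\tau)$, so it is finite. By semicontinuity, $Z_\lambda$ is finite for general $\lambda$. It is then a proper intersection of $g$ translates of $D_\lambda$, and
\begin{equation}\label{count}
\#Z_\lambda\leq L^g=2\cdot g!.
\end{equation}

Let $\Gamma$ be an irreducible component of $Z$ meeting the fiber over $o$. Since that fiber is finite, $\Gamma$ is a curve and it dominates $\bb P^1$. The projection $\Gamma\to A'$ is not constant. Indeed, if $\Gamma=\{z\}\times\bb P^1$, then $z$ lies both in $Z_o$ and in $D_{(0:1)}=\pi^{-1}(\Xi_\tau)$, and these are disjoint.

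Let $\overline\Gamma$ be the image of $\Gamma$ in $(A'/H')\times\bb P^1$. Its fiber over $\lambda$ is contained in $Z_\lambda/H'$. The group $H'$ acts freely on $Z_\lambda$, so (\ref{count}) gives
$$
\deg\big(\overline\Gamma\to\bb P^1\big)\leq\frac{2\cdot g!}{g}=2\,(g-1)!.
$$
The normalization of $\overline\Gamma$ has a non-constant map to $A'/H'$, and $A'/H'$ is isogenous to $A$. This proves the theorem.
\end{proof}

We close the section with a limit of the method. Recall that a vector bundle $F$ on an abelian variety is \emph{semi-homogeneous} if each of its translates is isomorphic to the tensor product of $F$ with a line bundle. Let $q:A_\tau\to A_\tau/H$ be the quotient map in the proof of Theorem \ref{genus}. The curve $\overline C$ is the zero scheme of the section $\vartheta$ of $q_*\oo(\Theta_\tau)$, which is an ample semi-homogeneous bundle of rank $g-1$. No bundle of this kind gives a smaller arithmetic genus.

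\begin{Prop}\label{optimal}
Let $A$ be an abelian variety of dimension $g$ and Picard number one. Let $\mathcal E$ be a vector bundle of rank $g-1$ which is an iterated extension of ample semi-homogeneous bundles. If the zero scheme $C$ of a section of $\mathcal E$ has dimension one, then $p_a(C)\geq1+g!/2$.
\end{Prop}
\begin{proof}
Let $F$ be one of the semi-homogeneous factors, let $r$ be its rank, and put $\mu=c_1(F)/r$. By \cite[\S6]{Muk78}, we have $\op{ch}(F)=r\,e^{\mu}$ in rational cohomology. So $\chi(F)=r\mu^g/g!$, and this is a positive integer. Hence
$$
\mu^g\geq\frac{g!}{r}\geq\frac{g!}{g-1}.
$$
The Chern roots $\mu_1,\ldots,\mu_{g-1}$ of $\mathcal E$ are classes of this form, and they are positive multiples of one ample class. So each monomial of degree $g$ in them is at least $g!/(g-1)$. By adjunction,
\[
2p_a(C)-2=c_1(\mathcal E)\,c_{g-1}(\mathcal E)=(\mu_1+\cdots+\mu_{g-1})\,\mu_1\cdots\mu_{g-1}\geq g!.\qedhere
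\]
\end{proof}

\section{The degree of irrationality.}\label{degirr}

We will deduce Theorem \ref{irr} from the following statement. For an abelian variety $X$, we identify each cotangent space with $W_X=H^0(X,\Omega^1_X)$, and we write $\bb P(W_X)\cong\bb P^{g-1}$ for the space of lines in $W_X$.

\begin{Prop}\label{pencil}
Let $X$ be an abelian variety of dimension $g$, and let $f$ be a rational function on $X$ whose divisor of poles $D$ is ample. Then the rational map
$$
\psi_f=(f,[df]):X\dashrightarrow\bb P^1\times\bb P(W_X)
$$
is dominant, of degree at most $D^g$.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{irr}]
By the decomposition theorem \cite[Theorem 4.3.1]{BL04}, $(A,\Theta)$ is a product of p.p.a.v.'s $(A_j,\Theta_j)$ with each $\Theta_j$ irreducible and reduced. Choose a point $b\in A[2]$ with non-zero image in every $A_j$. No non-zero translation of $A_j$ preserves $\Theta_j$, so $\Theta$ and its translate $\Theta_b=\Theta+b$ have no common component.

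The line bundle $\oo(\Theta_b-\Theta)$ has order two. Let $\pi:X\to A$ be the isogeny of degree two which trivializes it. There is a rational function $f$ on $X$ with divisor $\pi^*(\Theta_b-\Theta)$. Its divisor of poles is $D=\pi^*\Theta$, and $D^g=2\cdot g!$. The divisor $2\Theta_b-2\Theta$ is principal, so $f^2=\pi^*\varphi$ for a rational function $\varphi$ on $A$.

We identify $W_A$ with $W_X$ through $\pi^*$. Since $\pi^*d\varphi=2f\,df$, we have
$$
\psi_\varphi\circ\pi=(\sigma\times\op{Id})\circ\psi_f,
$$
where $\sigma:\bb P^1\to\bb P^1$ is the squaring map. Both $\pi$ and $\sigma\times\op{Id}$ have degree two. By Proposition \ref{pencil}, the map $\psi_\varphi:A\dashrightarrow\bb P^1\times\bb P^{g-1}$ is dominant, and
$$
\deg\psi_\varphi=\deg\psi_f\leq2\cdot g!.
$$
Its target is rational, so the theorem follows.
\end{proof}

It remains to prove the proposition. We use the classical fact that the Gauss map of an irreducible reduced ample divisor on a complex abelian variety is dominant (see \cite[\S4.4]{BL04}).

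\begin{proof}[Proof of Proposition \ref{pencil}]
The function $f$ defines a pencil in $|D|$ without fixed components. Let $D_c$ be the member over a general $c\in\bb P^1$. By generic smoothness it is reduced, and the restriction of $[df]$ to it is its Gauss map. Let $B_1,\ldots,B_e$ be its irreducible components. It is enough to show that the Gauss maps of the $B_j$ are dominant, and that their degrees add up to at most $D^g$.

Resolve $f$ to a morphism $\widetilde X\to\bb P^1$ with $\widetilde X$ smooth, and let $\widetilde X\to T\to\bb P^1$ be its Stein factorization. The $B_j$ are the birational images of general fibers of $\widetilde X\to T$. As $T$ is an irreducible curve, they are numerically equivalent to one another. So $eB_j$ is numerically equivalent to $D$. Hence each $B_j$ is ample, and its Gauss map is dominant.

Let $L=\oo(D)$, and let $s\in H^0(X,L)$ define $D_c$. The derivatives of $s$ along the invariant vector fields are well-defined sections of $L|_{D_c}$, and they define the Gauss map. Choose a resolution $\nu_j:\widetilde B_j\to B_j$ on which the base ideal of these sections becomes invertible. Then
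$$
\nu_j^*L=M_j+F_j,
$$
where $F_j$ is effective and $M_j$ is the pull-back of $\oo(1)$ under the Gauss map. Both $M_j$ and $\nu_j^*L$ are nef, so
$$
(\nu_j^*L)^{g-1}-M_j^{g-1}=\sum_{p=0}^{g-2}F_j\cdot(\nu_j^*L)^p\cdot M_j^{g-2-p}\geq0 .
$$
The Gauss map of $B_j$ has degree $M_j^{g-1}$. Summing over $j$, we get
\[
\deg\psi_f=\sum_{j=1}^eM_j^{g-1}\leq\sum_{j=1}^eL^{g-1}\cdot B_j=D^g.\qedhere
\]
\end{proof}

\end{document}
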